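\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cov}[1]{\llbracket #1\rrbracket}
\newcommand{\bM}{\overline M}

\begin{document}
\title[Quasi-invariance for FNLS in the full range]{Global quasi-invariance of Gaussian measures for one-dimensional fractional nonlinear Schr\"odinger equations in the full range}
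\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the cubic fractional nonlinear Schr\"odinger equation on the circle with dispersion $(-\partial_x^2)^\al$, $\frac12<\al<1$, and either sign of the nonlinearity. For every $s>\frac12$, we prove that it is almost surely globally well-posed with respect to the Gaussian measure with covariance $(1-\partial_x^2)^{-s}$, and that this measure is quasi-invariant. This removes the restriction $s>\frac32-\al$ of Forlano and Seong, and reaches below the deterministic well-posedness theory. We also obtain a formula for the Radon--Nikodym derivative and polynomial growth bounds. The proof rests on a maximum principle over translates of a Gaussian measure.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
We study the cubic fractional nonlinear Schr\"odinger equation (FNLS) on $\T=\R/2\pi\Z$,
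\begin{equation}\label{FNLS}
i\partial_tu+(-\partial_x^2)^\al u=\pm|u|^2u,\qquad u|_{t=0}=\phi,
\end{equation}
with random initial data. Let $\mu_s$ be the law of
\[
\phi=\sum_{n\in\Z}\frac{g_n}{\jb n^s}e^{inx},
\]
where $\jb n=(1+n^2)^{1/2}$ and the $g_n$ are independent standard complex Gaussians, $\E|g_n|^2=1$. A typical sample lies in $H^\sigma(\T)$ exactly when $\sigma<s-\frac12$. Following Tzvetkov \cite{Tz}, one asks whether $\mu_s$ is \emph{quasi-invariant}, that is, equivalent to its image under the flow at each time.

For \eqref{FNLS} this question was first studied by Oh and Tzvetkov \cite{OTz} ($\al=2$) and by Forlano and Trenberth \cite{FT}. Forlano and Seong \cite{FS}, building on \cite{DT,PTV}, proved quasi-invariance for $\al\ge1$ and all $s>\frac12$. For $\al>1$, Forlano and Tolomeo \cite{FTo} went on to treat some $s\le\frac12$ for the renormalized equation.

Less is known in the weakly dispersive case $\frac12<\al<1$. Here \cite{FS} gives local-in-time quasi-invariance for
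\begin{equation}\label{FSrange}
s>\tfrac32-\al ,
\end{equation}
and asks whether this range can be enlarged. The equation is locally well-posed in $H^\sigma$ for $\sigma\ge\frac{1-\al}2$ \cite{CHKL}, which covers $\mu_s$ for $s>1-\frac\al2$. In the defocusing case, Megretski and Skouloudis \cite{MS} proved global well-posedness in the same spaces, so that the result of \cite{FS} becomes global. They also showed that the solution map is not $C^3$ for $\sigma<\frac{1-\al}2$. Outside \eqref{FSrange}, the only results we know of concern $s=\al$, where there is an invariant Gibbs measure. This case was studied by Sun and Tzvetkov \cite{ST1,ST2}, and by Liang and Wang \cite{LW} for all $\al>\frac12$.

We treat all $s>\frac12$. Let $\Sigma$ be the set of $\phi\in L^2(\T)$ for which \eqref{FNLS} has a solution
\begin{equation}\label{class}
u\in C(\R;L^2(\T))\cap L^2_{\rm loc}(\R;L^\infty(\T)).
\end{equation}
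Such solutions are unique and conserve the $L^2$-norm. They define a group of Borel bijections $\Phi_t$ of the Borel set $\Sigma$; see Section \ref{SEC:main}.

\begin{theorem}\label{THM:1}
Let $\frac12<\al<1$ and $s>\frac12$, and take either sign in \eqref{FNLS}.

\textup{(i)} We have $\mu_s(\Sigma)=1$. There is $A=A(\al,s)$ such that, for $\sigma<s-\frac12$ and $\mu_s$-almost every $\phi$, the solution belongs to $C(\R;H^\sigma(\T))$ and $\|\Phi_t\phi\|_{H^\sigma}\le C(\phi,\sigma)\jb t^A$.

\textup{(ii)} For every $t\in\R$, the measures $(\Phi_t)_*\mu_s$ and $\mu_s$ are mutually absolutely continuous.
\end{theorem}

Together with \cite[Theorem 1.1]{FS}, which is the case $\al\ge1$, this gives the following.

\begin{corollary}\label{COR:1}
For all $\al>\frac12$ and $s>\frac12$, the equation \eqref{FNLS} is $\mu_s$-almost surely globally well-posed and $\mu_s$ is quasi-invariant under its flow.
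\end{corollary}

\begin{remark}
The range of $s$ is the full one for \eqref{FNLS}: if $s\le\frac12$, the mass is almost surely infinite and the nonlinearity has to be renormalized. The range of $\al$ extends down to the half-wave equation $\al=\frac12$, which is not dispersive and about which we make no claim. Transported Gaussian measures can be singular for the related Szeg\H o equation \cite{CT}, and for Schr\"odinger equations in higher dimensions \cite{Coe}.
\end{remark}

\subsection{The Radon--Nikodym derivative of the transported measure}
In Subsection \ref{SUB:forms} we define a quartic functional $R$ and a sextic functional $S$ such that $\frac d{dt}(\|u\|_{H^s}^2+R(u))=S(u)$ for smooth solutions. Both are continuous on H\"older spaces that carry $\mu_s$.

\begin{theorem}\label{THM:2}
Under the hypotheses of Theorem \ref{THM:1},
\begin{equation}\label{density}
\frac{d(\Phi_t)_*\mu_s}{d\mu_s}(\phi)=\exp\Big(R(\Phi_{-t}\phi)-R(\phi)+\int_{-t}^0S(\Phi_{t'}\phi)\,dt'\Big).
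\end{equation}
Moreover, there is $c=c(\al,s)>0$ such that, for $r>0$, $K\ge K_0(r)$, $|t|\le K^c$ and every Borel set $A$,
\begin{equation}\label{quant}
\mu_s(A)\le e^{-K^{2s+1}}\ \Longrightarrow\ \mu_s\big(\{\|\phi\|_{L^2}\le r,\ \Phi_t\phi\in A\}\big)\le e^{-K^c}.
\end{equation}
\end{theorem}

Let $\Pi_d$ be the projection onto frequencies $|n|\le d$, let $E_d$ be its range, and set $\omega(\xi)=|\xi|^{2\al}$. We denote by $\Phi^d_t$ the flow on $E_d$ of
\begin{equation}\label{TFNLS}
\partial_tu=i\omega(D)u+\N(u),\qquad \N(u)=\mp i\Pi_d(|u|^2u).
\end{equation}
It preserves the $L^2$-norm and Lebesgue measure. Both theorems follow from the next statement.

\begin{proposition}\label{PROP:key}
The implication \eqref{quant} holds for $\Phi_t^d$ and the marginal of $\mu_s$ on $E_d$, with $c$ and $K_0(r)$ independent of $d$.
\end{proposition}

The usual route to such a bound is to prove exponential integrability of $S$, or of its time averages. The obstacle is that a bump of unit mass and width $1/K$ has $H^s$-energy $K^{2s}$, while $S$ can be as large as $K^{2s+2-2\al}$ on it.

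We instead write $u=V+w$, where $V$ is deterministic and $w$ is compared with a Gaussian field. We charge $V$ a cost which is almost conserved by the flow. At each time we choose $V$ to maximize the weighted Gaussian measure of the transported set. Maximality forces $w$ to have no large bumps, because any such bump could be moved into $V$ at a gain. The self-interaction of $V$ then only enters through its cost, and the remaining large terms are at least quadratic in $w$.

Several ingredients come from earlier work. The splitting is inspired by Bourgain's high-low method \cite{Bo}, and the cost is a modified energy of the $I$-method \cite{CKSTT}. Normal form corrections of the $H^s$-energy were used for quasi-invariance in \cite{OTz,FT,FS}. Quantitative quasi-invariance was used to globalize solutions in \cite{FTo,Kn}. The passage to the limit in Section \ref{SEC:main} follows the idea of Bourgain and Bulut, as used for the Gibbs measure in \cite{ST1}.

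\subsection{Organization of the paper}
Section \ref{SEC:not} contains the notation and the deterministic estimates. In Section \ref{SEC:main} we deduce the theorems from Proposition \ref{PROP:key}. In Section \ref{SEC:var} we reduce that proposition to an energy estimate, which we prove in Section \ref{SEC:energy}.

\section{Notations and preliminary estimates}\label{SEC:not}

\subsection{Notations}
From now on $\frac12<\al<1$ and $s>\frac12$. We use normalized Lebesgue measure on $\T$ and put $(f,g)=\operatorname{Re}\jb{f,g}$. For a weight $\rho$, we write $\rho f$ for $\rho(D)f$ and $\|f\|_\rho^2=\sum_n\rho(n)|\hat f(n)|^2$. We fix a smooth even cutoff $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

Given $K\ge1$, the letter $M$ ranges over $K,2K,4K,\dots$, and $\bM=M/K$. Let $P_K=\chi(D/K)$, and $P_M=\chi(D/M)-\chi(2D/M)$ for $M>K$. The relation $|n|\sim M$ means $|n|\les K$ when $M=K$. We fix $\sigma$ with $(s-\al)_+<\sigma<s-\frac12$ and define
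\[
a(\xi)=(K^2+\xi^2)^s,\qquad \|f\|_{(\gamma)}=\|\jb{D/K}^\gamma f\|_{L^2},\qquad \|f\|_{\sigma,p}=\sup_M\bM^\sigma\|P_Mf\|_{L^p}.
\]
Thus $\|f\|_a=K^s\|f\|_{(s)}$. The standard embedding and product estimates, rescaled, read
\begin{equation}\label{prod}
\begin{gathered}
\|f\|_{\sigma,2}+K^{-\frac12}\|f\|_{\sigma,\infty}\les\|f\|_{(s)},\qquad \|fg\|_{\sigma,2}\les\|f\|_{\sigma,2}\|g\|_{\sigma,\infty},\\
\|fg\|_{(\pm s)}\les K^{\frac12}\|f\|_{(s)}\|g\|_{(\pm s)},\qquad \||f|^2f\|_{(s)}\les\|f\|_{L^\infty}^2\|f\|_{(s)}.
\end{gathered}
\end{equation}
We also use that $\chi(D/M)\Pi_d$ has norm $O(\log 2M)$ on $L^1$ and on $L^\infty$. No constant depends on $d$. We write $X\lll Y$ if $X\les K^{-c}Y$ for some $c=c(\al,s)>0$.

\subsection{Quadrilinear forms and modified energies}\label{SUB:forms}
For a symbol $m$ on $\{n_1-n_2+n_3-n_4=0\}$, set
\[
[m;f_1,f_2,f_3,f_4]=\sum m(n)\hat f_1(n_1)\overline{\hat f_2(n_2)}\hat f_3(n_3)\overline{\hat f_4(n_4)}.
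\]
We use the coordinates $\xi=n_3$, $k=n_1-n_2$, $l=n_1-n_4$. Then
\[
\rho(n_1)-\rho(n_2)+\rho(n_3)-\rho(n_4)=kl\,\Omega_\rho,\qquad \Omega_\rho=\int_0^1\!\!\int_0^1\rho''(\xi+tk+t'l)\,dt\,dt'.
\]
In particular the phase function is $kl\,\Omega_\omega$.

Let $\|m\|_B$ be the infimum of the total variations of measures $\pi$ with $m(n)=\int e^{iy\cdot n}d\pi(y)$ at lattice points. This norm is submultiplicative. The form $[m;\cdot]$ is the integral against $\pi$ of the form $[1;\cdot]$ evaluated on translates of the $f_j$. All our norms are translation invariant, so we suppress these translations. We note that $\|\ind_{k\ne0}\|_B\le2$ and $\|(1-\chi(k/W))/k\|_B\les W^{-1}$.

Define a partition of unity by $\Theta_K=\prod_j\chi(n_j/K)$ and $\Theta_M=\prod_j\chi(n_j/M)-\prod_j\chi(2n_j/M)$ for $M>K$. On the support of $\Theta_M$, at least two frequencies satisfy $|n_j|\sim M$.

\begin{lemma}\label{LEM:symbol}
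We have $\|\Theta_M/\Omega_\omega\|_B\les M^{2-2\al}$, with $1/\Omega_\omega=0$ at the origin. If $\rho$ is smooth and $|\rho^{(j)}(\xi)|\les_j A(L_0+|\xi|)^{\gamma-j}$ for all $j$, where $\gamma>1$ and $L_0\ge K$, then
\[
\|\Theta_M\Omega_\rho/\Omega_\omega\|_B\les A(L_0+M)^{\gamma-2}M^{2-2\al}.
\]
\end{lemma}

\begin{proof}
The function $\Omega_\omega$ is positive and homogeneous of degree $2\al-2$ on $\R^3\setminus\{0\}$. It is smooth near points with $k=l=0$. Near a point with $l\ne0$, we use
\begin{equation}\label{onediff}
\Omega_\rho=\frac1l\int_0^1\big(\rho'(\xi+tk+l)-\rho'(\xi+tk)\big)dt
\end{equation}
with $\rho=\omega$, and we argue symmetrically if $k\ne0$. Since $2\al-1>0$, the function $\chi\omega'$ has an integrable Fourier transform. Hence $\Omega_\omega$ is locally in the Wiener algebra on $\R^3\setminus\{0\}$, and so is $1/\Omega_\omega$ by Wiener's lemma. Scaling gives the first bound. For $M=K$ we sum over dyadic annuli, using $2-2\al>0$.

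It remains to bound $\Omega_\rho$ by $A(L_0+M)^{\gamma-2}$ in $B$ near the support of $\Theta_M$. If $M\les L_0$, or in the region $|k|+|l|\ll M$, only a part of $\rho''$ which is smooth at scale $L_0+M$ is involved, and the bound is immediate. In the region $|l|\ges M\gg L_0$ we use \eqref{onediff}. Since $\gamma>1$, a dyadic decomposition shows that the Fourier transform of $\chi(\cdot/CM)\rho'$ has $L^1$-norm $O(AM^{\gamma-1})$. The region $|k|\ges M$ is symmetric.
\end{proof}

For even $\rho$ as in the lemma let $m_\rho=\Omega_\rho/\Omega_\omega$. Let $m_\omega=1$, and extend by linearity. Define
\[
R_\rho(u)=\mp\tfrac12[m_\rho;u,u,u,u],\qquad \mathcal E_\rho(u)=\|u\|_\rho^2+R_\rho(u),\qquad S_\rho(u)=R_\rho'(u)\N(u).
\]
Symmetrization gives $2(\rho u,\N(u))+R_\rho'(u)(i\omega u)=0$ on $E_d$. Therefore
\begin{equation}\label{modified}
\tfrac d{dt}\mathcal E_\rho(u)=S_\rho(u)\quad\text{along \eqref{TFNLS}},\qquad S_1=S_\omega=0.
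\end{equation}
The functionals in Theorem \ref{THM:2} are $R=R_a$ and $S=S_a$ with $K=1$ and $d=\infty$. We use the same letters for the associated multilinear forms.

\subsection{Choice of the weights}
Let $K$ be large and let $c_0>0$ be a small constant. We choose parameters $L$, $\lambda$, $\eta$ and $N\in\{K,2K,\dots\}$ as follows.

\smallskip\noindent$\bullet$ \textbf{Case $s<\al$.} Let $\zeta=\frac{1-\al}{3\al-1}\in(0,1)$, and
\[
L=K,\qquad N\sim K^{1+\zeta},\qquad \lambda=c_0N^{2s-2\al},\qquad \eta=(K/N)^{2\al-2s}.
\]
\noindent$\bullet$ \textbf{Case $s\ge\al$.} Let $\gamma_0=\frac{(1+2\al-2s)_+}{2\al}<1$. Take $\gamma_0<\gamma_1<\gamma_2<1$ close to $\gamma_0$, and
\[
L=K^{\gamma_1},\qquad N\sim\max(K,K^{\gamma_2/\al}),\qquad \lambda=c_0K^{2s-2\al},\qquad \eta=\tfrac1{32}.
\]
Fix a smooth positive even function $p_0$ with $p_0=1$ on $[-1,1]$ and $p_0(\xi)=|\xi|^{2s-2\al}$ for $|\xi|\ge2$. In both cases we set
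\begin{gather*}
H=\lambda L^{2\al},\qquad \psi(\xi)=H+\lambda\omega(\xi)p_0(\xi/N),\qquad b=a-\psi,\\
\theta=K^{1-2\al}/\eta,\qquad \|f\|_*=H^{-\frac12}\|f\|_\psi .
\end{gather*}

\begin{lemma}\label{LEM:par}
If $c_0$ is small, then $\psi\le a/4$, $H\le K^{2s}$, and $\lambda\le K^{2s-2\al}$. Moreover,
\begin{gather}
\|f\|_{(s)}+L^{-\frac12}\|f\|_{L^\infty}\les\|f\|_*,\label{star}\\
\theta\lll1,\qquad \eta K+K^{2-2\al}+K^{\frac12}\lll H,\label{margin}\\
\sum_n(\psi(n)-H)\big(\jb n^{-2s}-a(n)^{-1}\big)\lll H.\label{initial}
\end{gather}
If $s\ge\al$, then $L\lll N^\al$. If $s<\al$, then $H=c_0\eta K^{2s}$ and
\begin{equation}\label{Nalpha}
K^{2-2\al}+K^\al\lll N^\al\les\eta K.
\end{equation}
\end{lemma}

\begin{proof}
The first three bounds and $L\lll N^\al$ are immediate.

If $s<\al$, the identity $\al(1+\zeta)=1-\zeta(2\al-1)$, together with $\zeta<1$ and $2\al-2s<2\al-1$, gives \eqref{Nalpha} and $\theta\lll1$. Then \eqref{margin} follows from $H/(\eta K)\sim K^{2s-1}$. If $s\ge\al$, it follows from $K\lll H$.

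For \eqref{star}, note that $\sum_n\psi(n)^{-1}\les L/H$. It remains to check $\psi(\xi)\ges H\jb{\xi/K}^{2s}$. This is clear if $s<\al$ or $N\sim K$. Otherwise it amounts to $(N/L)^{2\al}\ges(N/K)^{2s}$. For $\gamma_1,\gamma_2$ close to $\gamma_0$, this follows from $\gamma_0(\frac s\al+\al-1)<s$. With $t=s-\al\ge0$, the last inequality reads $(1-2t)(\al^2+t)<2\al^2(\al+t)$, which holds because $\al>\frac12$.

Finally, $\jb n^{-2s}-a(n)^{-1}\les\jb n^{-2s}\min(1,K^2\jb n^{-2})$. So the sum in \eqref{initial} is at most $C\lambda K^{(1+2\al-2s)_+}\log K\lll\lambda L^{2\al}$.
\end{proof}

A dyadic decomposition also shows that the Fourier transforms of $\chi(\cdot/M)b$ and $M\chi(\cdot/M)b'$ have $L^1$-norm $O(M^{2s})$.

\begin{lemma}\label{LEM:multi}
For $\rho\in\{a,b\}$,
\begin{equation}\label{Ra}
|R_\rho(f_1,\dots,f_4)|\les K^{2s-2\al}\sum_{i<j}\|f_i\|_{\sigma,p_i}\|f_j\|_{\sigma,p_j}\prod_{h\ne i,j}\|f_h\|_{L^{p_h}},
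\end{equation}
where the exponents satisfy $\sum p_h^{-1}=1$ and may depend on $(i,j)$. For $\rho=a$ this holds for all $K\ge1$. Furthermore,
\begin{align}
|R_\psi(f_1,\dots,f_4)|&\les HL^{1-2\al}\prod_j\|f_j\|_*,\label{Rpsi}\\
|S_\psi(f_1,\dots,f_6)|&\les N^{-2\al}\log K\sum_{i<j}\|f_i\|_\psi\|f_j\|_\psi\prod_{h\ne i,j}\|f_h\|_{L^\infty}.\label{Spsi}
\end{align}
\end{lemma}

\begin{proof}
Write $\psi=H+\lambda\omega+\psi_1$, where $\psi_1$ is smooth and vanishes on $[-N,N]$. Then $\Theta_Mm_{\psi_1}=0$ for $M\ll N$. For the other $M$, Lemma \ref{LEM:symbol} with $L_0=N$ and $\gamma=2\max(s,\al)$ gives
\[
\|\Theta_Mm_{\psi_1}\|_B\les\lambda(M/N)^{2(s-\al)_+}\les N^{-2\al}\psi(M)\,N/M.
\]
The same lemma gives $\|\Theta_Mm_a\|_B\les M^{2s-2\al}$.

In the $M$-th piece of a form, two factors have frequency $\sim M$. H\"older's inequality and $\sigma>(s-\al)_+$ yield \eqref{Ra}. The term $\lambda R_\omega$ is bounded directly by H\"older's inequality. Placing the two high-frequency factors in $L^2$ and using \eqref{star} gives \eqref{Rpsi}.

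For \eqref{Spsi}, we have $S_\psi=S_{\psi_1}$ by \eqref{modified}. If the cubic factor has frequency $\sim M$, then one of its three inputs has frequency $\ges M$, and we place that input in $L^2$. Otherwise we place the cubic factor in $L^\infty$, losing $\log M$ because of $\Pi_d$. The factor $N/M$ makes the sum converge.
\end{proof}

\subsection{A short-time Strichartz estimate}
The following is a periodic form of the usual bilinear estimate for $|u|^2$; compare \cite{PV}.

\begin{lemma}\label{LEM:Str}
For $\tau>0$ and $K\ge2$,
\[
\int_0^\tau\|e^{it\omega}f\|_{L^\infty}^4dt\les\log K\,(\tau K+K^{2-2\al})\|f\|_{(s)}^4.
\]
\end{lemma}

\begin{proof}
Suppose that $\hat f$ is supported in $[-2M,2M]$. Let $\varrho_k(t)$ be the Fourier coefficients of $|e^{it\omega}f|^2$. For $k\neq0$, the time frequencies $\omega(n)-\omega(n-k)$ occurring in $\varrho_k$ are separated by at least $c|k|M^{2\al-2}$. By the mean value inequality for exponential sums with separated frequencies \cite{MV},
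\[
\int_0^\tau|\varrho_k|^2dt\les\Big(\tau+\frac{M^{2-2\al}}{|k|}\Big)\sum_n|\hat f(n)\hat f(n-k)|^2.
\]
Also $\varrho_0=\|f\|_{L^2}^2$, and $(\sum_{k\ne0}|\varrho_k|)^2\les\log M\sum_k|k||\varrho_k|^2$. So the integral in the lemma is at most $C\log M(\tau M+M^{2-2\al})\|f\|_{L^2}^4$. For general $f$ we sum over the pieces $P_Mf$, using $s>\frac14$.
\end{proof}

If $s<\al$, we use \eqref{Nalpha} to choose a power $\Lambda$ of $K$ with $K^{2-2\al}+K^\al\lll\Lambda\lll N^\al$. We then set
\[
J(V)=\int_0^{1/\Lambda}(1-\Lambda t)\|e^{it\omega}V\|_{L^\infty}^4dt,\qquad \beta=\frac H{\Lambda N^\al}.
\]
If $s\ge\al$, we set $\beta J=0$. By Lemma \ref{LEM:Str}, $J^{1/4}$ is a norm and $J(V)\les\Lambda\|V\|_{(s)}^4$.

Suppose that $V$ solves \eqref{TFNLS} and $\|V\|_{(s)}\les1$. The linear part of the equation contributes $-\|V\|_{L^\infty}^4+O(\Lambda^2)$ to the upper right derivative $\dot J$, as one sees by integrating by parts in $t$. The nonlinear part contributes $O(\Lambda\|V\|_{L^\infty}^2)$, by \eqref{prod}. Hence
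\begin{equation}\label{Jdot}
\dot J\le-\tfrac12\|V\|_{L^\infty}^4+C\Lambda^2.
\end{equation}

\section{Proof of Theorems \ref{THM:1} and \ref{THM:2}}\label{SEC:main}

In this section we assume Proposition \ref{PROP:key}. We write $C^\sigma$ for the space with norm $\|\cdot\|_{\sigma,\infty}$ when $K=1$.

\subsection{Construction of the flow}
If $u,v$ are in the class \eqref{class}, Gronwall's inequality gives, for $|t|\le T$,
\[
\|u(t)-v(t)\|_{L^2}\le\|u(0)-v(0)\|_{L^2}\exp\Big(C\int_{-T}^T\big(\|u\|_{L^\infty}^2+\|v\|_{L^\infty}^2\big)dt'\Big).
\]
This proves uniqueness and the group property. It also shows that the data with a solution on $[-T,T]$ satisfying $\|u\|_{L^2_tL^\infty_x}\le j$ form a closed set, on which the solution map is continuous. So $\Sigma$ and $\Phi_t$ are Borel. Mass is conserved because $|u|^2u\in L^1_{\rm loc}(\R;L^2)$.

Let $u^d(t)=\Phi^d_t\Pi_d\phi$. Under $\mu_s$, the norm $\|\Pi_d\phi\|_{C^\sigma}$ has Gaussian tails, uniformly in $d$. Apply Proposition \ref{PROP:key} to $A=\{\|u\|_{C^\sigma}>CK^{s+1/2}\}$ for all $K\ge K_0(r)+|t|^{1/c}$. We obtain, for every $q<\infty$,
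\begin{equation}\label{moments}
\sup_d\big\|\ind_{\{\|\phi\|_{L^2}\le r\}}\|u^d(t)\|_{C^\sigma}\big\|_{L^q(\mu_s)}\les_{q,r,\sigma}\jb t^{A_0},\qquad A_0=A_0(\al,s).
\end{equation}
For $d'>d$, Gronwall's inequality bounds $\sup_{|t|\le T}\|u^{d'}-u^d\|_{L^2}$ by
\[
\Big(\|\phi-\Pi_d\phi\|_{L^2}+Cd^{-\sigma/2}\int_{-T}^T\|u^d\|_{C^\sigma}^3dt\Big)\exp\Big(C\int_{-T}^T\big(\|u^d\|_{L^\infty}^2+\|u^{d'}\|_{L^\infty}^2\big)dt\Big).
\]
By \eqref{moments}, the integrals are bounded in probability. So $u^d$ converges in probability in $C([-T,T];L^2)$ to some $u$, which also satisfies \eqref{moments}.

Since $\sigma<s-\frac12$ is arbitrary, interpolation gives convergence in probability in $L^q([-T,T];C^\sigma)$, and in $C^\sigma$ at each fixed time. Thus $u$ solves \eqref{FNLS}, and $\mu_s(\Sigma)=1$. By \eqref{moments}, $\int\jb t^{-3A_0-2}\|u(t)\|_{C^\sigma}^3dt$ is almost surely finite. Duhamel's formula now gives the continuity and the polynomial bound in $H^{\sigma'}$ for every $\sigma'<\sigma$. This proves Theorem \ref{THM:1}(i).

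\subsection{The density}
By Liouville's theorem, the law of $u^d(t)$ has density
\[
f^d_t=\exp\big(\|u^d(0)\|_{H^s}^2-\|u^d(-t)\|_{H^s}^2\big)
\]
with respect to the marginal of $\mu_s$. We rewrite the exponent using \eqref{modified}. By \eqref{Ra}, \eqref{prod} and the convergence above, $f^d_t$ tends in probability to the right-hand side $f_t$ of \eqref{density}.

Proposition \ref{PROP:key} gives
\begin{equation}\label{UI}
\mu_s(A)\le e^{-K^{2s+1}}\ \Longrightarrow\ \int_A\ind_{\{\|\Pi_d\phi\|_{L^2}\le r\}}f^d_t\,d\mu_s\le e^{-K^c}.
\end{equation}
Indeed, the integrand depends only on $\Pi_d\phi$. Among sets of given measure, the integral is therefore largest for a set that depends only on $\Pi_d\phi$.

Hence the integrands in \eqref{UI} are uniformly integrable. Let $F$ be bounded and continuous on $L^2$, with bounded support. We can pass to the limit in $\int F(u^d(t))d\mu_s=\int F(\Pi_d\phi)f_t^dd\mu_s$, and this proves \eqref{density}. Since $f_t>0$, Theorem \ref{THM:1}(ii) follows. Fatou's lemma in \eqref{UI} and conservation of mass give \eqref{quant}.

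\section{Uniform integrability of the Radon--Nikodym derivative}\label{SEC:var}

From now on all functions and measures live on $E_d$. Constants may depend on $r$, and $K$ is large depending on $r$. Let $\mu^K$ be the Gaussian measure with density proportional to $e^{-\|w\|_a^2}$.

\subsection{Variational formulation}
Fix a smooth function $F$ with $F(x)=x$ on $[-1,1]$, $|F|\le2$ and $|F'|\le1$. Let $\Gamma(V,w)$ be the real polynomial constructed in Section \ref{SEC:energy}; its form plays no role in this section. With $w=u-V$, define
\begin{equation}\label{U}
U(V,u)=\mathcal E_a(u)-\mathcal E_b(V)-\mathcal E_b'(V)w+\beta J(V)+F(\Gamma(V,w)),
\end{equation}
and put $\mathcal W=U-\|w\|_a^2$.

\begin{lemma}\label{LEM:exp}
Let $A\ge1$ and $K\ge K_0(A,r)$. If $\|V\|_\psi^2\le AH$ and $|p|\le2$, then
\[
\log\int_{\{\|V+w\|_{L^2}\le r\}}e^{p\mathcal W}d\mu^K(w)\le\Big(p+\frac{p^2}2\Big)\|V\|_\psi^2+H.
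\]
\end{lemma}

\begin{proof}
We have
\[
\mathcal W=\|V\|_\psi^2+2(\psi V,w)+\mathcal R+R_\psi(V)+R_\psi'(V)w+\beta J+F(\Gamma),
\]
where $\mathcal R=R_a(V+w)-R_a(V)-R_a'(V)w$. Since $\psi\le a/4$,
\[
\Big(\int e^{4p(\psi V,w)}d\mu^K\Big)^{1/2}\le e^{p^2\|V\|_\psi^2/2}.
\]
By the Cauchy--Schwarz inequality, it suffices to show that any fixed multiple of each of the last five terms has exponential moment $e^{o(H)}$ on the domain of integration.

The terms $R_\psi(V)$, $\beta J$ and $F(\Gamma)$ are $o(H)$. The term $R_\psi'(V)w$ is a centered Gaussian with variance $o(H)$, by \eqref{Rpsi}.

Each term of $\mathcal R$ contains $w$ at least twice. In \eqref{Ra}, we put two copies of $w$ in $L^\infty$-based norms, including any copy that carries the index $\sigma$. We put the other two factors in $L^2$-based norms. Since $\|w\|_{L^2}+\|V\|_{\sigma,2}\les1$, we get $|\mathcal R|\les K^{2s-2\al}\|w\|_{\sigma,\infty}^2$. Under $\mu^K$, the variable $K^{s-1/2}\|w\|_{\sigma,\infty}$ has Gaussian tails beyond $C\sqrt{\log K}$. As $K^{1-2\al}\log K\to0$, the claim follows.
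\end{proof}

Let $B\subset\{\|u\|_{L^2}\le r\}$ be a Borel set of positive measure, and let $B_t=\Phi^d_t(B)$. Put $A_1=6+2(r+1)^2$ and $A_2=4(A_1+1)$. We define
\[
g_t(V)=\log\int\ind_{B_t}(V+w)e^{-\mathcal W}d\mu^K(w),\qquad \mathfrak m(t)=\max_{\|V\|_\psi^2\le A_2H}g_t(V).
\]
Lemma \ref{LEM:exp} with $p=-1,1,-2$, and the Cauchy--Schwarz inequality, give
\begin{gather}
g_t(V)\le-\tfrac12\|V\|_\psi^2+H,\label{coercive}\\
2\log\mu^K(B_t-V)-\tfrac32\|V\|_\psi^2-H\le g_t(V)\le\tfrac12\log\mu^K(B_t-V)+\tfrac12H.\label{compare}
\end{gather}
Suppose that $\mathfrak m(t)\ge-A_1H$, and let $V$ be a maximizer. By \eqref{coercive}, $\|V\|_\psi^2\le A_2H/2$, so $V$ is an interior point. Consider the probability measure
\begin{equation}\label{nu}
d\nu(w)=e^{-g_t(V)}\ind_{B_t}(V+w)e^{-\mathcal W}d\mu^K(w).
\end{equation}
Let $\dot U$ be the upper right derivative of $U(V,u)$ when both $V$ and $u$ evolve by \eqref{TFNLS}. The following energy estimate is proved in Section \ref{SEC:energy}.

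\begin{proposition}\label{PROP:energy}
There is $c=c(\al,s)>0$ such that, in this situation, $\int\dot U\,d\nu\le K^{-c}H$.
\end{proposition}

\subsection{Proof of Proposition \ref{PROP:key}}
By time reversal we may take $0\le t\le K^c$, and we may decrease $c$. It suffices to show that
\begin{equation}\label{goal}
\mu_s(B)\ge e^{-K^c}\ \Longrightarrow\ \mu_s(B_t)\ge e^{-CK^{2s}}.
\end{equation}
Indeed, we then apply this to $B=\{\|\phi\|_{L^2}\le r,\ \Phi^d_t\phi\in A\}$.

\smallskip\noindent$\bullet$ \textbf{Step 1: the initial time.}
Write $\mu_s=\mu^K*\mu'$, where $\mu'$ is Gaussian with variances $\jb n^{-2s}-a(n)^{-1}$. Then $\mu_s(B)=\int\mu^K(B-V)d\mu'(V)$.

A nonnegative quadratic form $q$ of a centered Gaussian vector satisfies $\mathbb P(q>x)\le2e^{-x/(4\E q)}$. By \eqref{initial}, the set $\{\|V\|_{\psi-H}^2>H\}$ therefore has $\mu'$-measure at most $e^{-K^{2c}}$. If $\|V\|_{L^2}>r+1$, then likewise
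\[
\mu^K(B-V)\le\mu^K(\|w\|_{L^2}>1)\le e^{-K^{2c}},
\]
because $\int\|w\|_{L^2}^2d\mu^K\les K^{1-2s}$.

Hence there is $V$ with $\|V\|_\psi^2\le((r+1)^2+1)H$ and $\mu^K(B-V)\ge\frac12e^{-K^c}\ge e^{-H}$. By \eqref{compare}, $\mathfrak m(0)>-(A_1-1)H$.

\smallskip\noindent$\bullet$ \textbf{Step 2: the maximum principle.}
By Liouville's theorem,
\[
g_t(V)=\log\int_Be^{-U(V,\Phi^d_tu)}du+\text{const}.
\]
In particular $\mathfrak m$ is continuous. Suppose $\mathfrak m(t)\ge-A_1H$, with maximizer $V$. Since $V$ is an interior point, Proposition \ref{PROP:energy} gives, as $\delta\downarrow0$,
\[
\mathfrak m(t+\delta)\ge g_{t+\delta}(\Phi^d_\delta V)\ge \mathfrak m(t)-\delta K^{-c}H-o(\delta).
\]
A continuity argument yields $\mathfrak m(t)\ge-A_1H$ for $0\le t\le K^c$.

\smallskip\noindent$\bullet$ \textbf{Step 3: the final time.}
By \eqref{compare} and \eqref{star}, there is $V$ with $\|V\|_a^2\les K^{2s}$ and $\mu^K(B_t-V)\ge e^{-CH}$. The Cameron--Martin formula gives $\mu^K(B_t-V)^2\le e^{2\|V\|_a^2}\mu^K(B_t)$. Finally,
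\[
\frac{d\mu^K}{d\mu_s}\le\prod_n\frac{a(n)}{\jb n^{2s}}\le e^{CK}.
\]
Since $H\le K^{2s}$, this proves \eqref{goal}.\qed

\section{The energy estimate}\label{SEC:energy}

We now prove Proposition \ref{PROP:energy}. Let $V$ and $\nu$ be as in \eqref{nu}, and let $\E$ denote expectation under $\nu$. By \eqref{star} and \eqref{prod},
\begin{equation}\label{Vbounds}
\|V\|_{(s)}\les1,\qquad \|V\|_{L^\infty}^2\les L\le K,\qquad \|V\|_{\sigma,\infty}^2\les K.
\end{equation}

We write $Z\prec X$ if $\|Z\|_{L^q(\nu)}\les_{q,\eps}K^\eps X$ for all $q<\infty$ and $\eps>0$. For a random function $f$, we write $\cov f_\gamma\prec X$ if
\[
\jb{f,\varphi}\prec X\|\varphi\|_{(-\gamma)}\quad\text{uniformly over deterministic }\varphi.
\]
On the right-hand side of an estimate, $\cov f_\gamma$ stands for any such $X$.

\subsection{The measure at a maximizer}
Let $w_K=\Pi_Kw$ and $w_M=(\Pi_M-\Pi_{M/2})w$ for $M>K$. Let $z=\Pi_Nw$.

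\begin{lemma}\label{LEM:lin}
We have $\cov w_s\prec K^{-s}$, that is, $\jb{w,\varphi}\prec\|\varphi\|_{1/a}$. Consequently,
\[
\|w_M\|_{L^2}\prec M^{\frac12-s},\qquad \|w_M\|_{L^\infty}\prec M^{\frac12-s}\bM^{\eps},\qquad \|w\|_{\sigma,\infty}\prec K^{\frac12-s}.
\]
\end{lemma}

\begin{proof}
Let $\|h\|_a\le1$. Then $V+h$ is admissible in the definition of $\mathfrak m$, so
\[
\E\exp\big(U(V,u)-U(V+h,u)\big)\le1.
\]
By \eqref{Ra} and \eqref{Vbounds}, $R_b''$ is bounded by $CK^{1-2\al}$ near $V$, as a bilinear form in the norm $\|\cdot\|_a$. If $s<\al$, the term $\beta J$ changes by $O(\beta\Lambda K^{-s})=O(K^sN^{-\al})=O(1)$. The term $F(\Gamma)$ is bounded. Thus
\[
U(V,u)-U(V+h,u)=\big(\mathcal E_b'(V+h)-\mathcal E_b'(V)\big)w+O(1).
\]
The map $h\mapsto\mathcal E_b'(V+h)-\mathcal E_b'(V)$ is $2bh$ plus a map with small Lipschitz constant, and $b\ge\frac34a$. By the contraction principle, its image contains the unit ball of $\|\cdot\|_{1/a}$. So $\E e^{(\varphi,w)}\les1$ whenever $\|\varphi\|_{1/a}\le1$, which proves the first claim.

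It follows that $w_M(x)\prec M^{1/2-s}$ uniformly in $x$, and similarly for $P_Mw$. The other claims follow by integrating in $x$ and using Bernstein's inequality from $L^q$ to $L^\infty$ with $q$ large.
\end{proof}

We also need to know that $\nu$ is not too far from $\mu^K$. By Lemma \ref{LEM:exp} with $p=-2$, we have $\|d\nu/d\mu^K\|_{L^2(\mu^K)}\le e^{CH}$. Hence, for any event $A$, the conditional measure $\nu_A$ has relative entropy at most $CH+2\log(1/\nu(A))$ with respect to $\mu^K$.

Talagrand's inequality \cite{Ta} states that a measure can be coupled to a Gaussian measure so that the mean square Cameron--Martin distance is bounded by a universal constant times the relative entropy. We apply it to the conditional law of each $w_M$ given the lower blocks, and use the chain rule for entropy. This gives a coupling of $w\sim\nu_A$ with $Y\sim\mu^K$ such that
\begin{equation}\label{coupling}
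Y_M\text{ is independent of }(w_{M'})_{M'<M},\qquad \E_A\|w-Y\|_a^2\les H+\log\frac1{\nu(A)}.
\end{equation}
Here $\E_A$ denotes expectation under this coupling.

\begin{lemma}\label{LEM:prod}
We have $\cov{w^2}_s+\cov{|w|^2}_s\prec K^{1/2-s}$, and
\begin{align}
\jb{|w|^2w,\varphi}&\prec H^{\frac12}K^{1-2s}\|\varphi\|_{1/a},\label{cubic}\\
\jb{|w|^2w-|z|^2z,\varphi}&\prec H^{\frac12}K^{1-2s}\|(N^2+D^2)^{-\frac s2}\varphi\|_{L^2}+K^{1-2s}\|\varphi\|_{1/a}.\label{cubichigh}
\end{align}
Moreover, if $z'$ is any fixed translate of $z$, then for $\kappa\ge1$,
\begin{equation}\label{fluct}
\|(\Pi_\kappa-\Pi_0)(z\overline{z'})\|_{L^2}\prec(\kappa+H)^{\frac12}K^{\frac12-2s}.
\end{equation}
\end{lemma}

\begin{proof}
To prove $Z\prec X$ for real $Z$, it suffices to show that $|\E_AZ|\les_\eps K^\eps\nu(A)^{-\eps}X$ for all events $A$ and all $\eps>0$. To see this, take $A=\{\pm Z>x\}$. By H\"older's inequality, the bounds of Lemma \ref{LEM:lin} hold under $\nu_A$ up to such a factor. We omit these factors below.

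Let $G$ be one of $w^2$, $|w|^2$, $|w|^2w$, and let $j$ be its degree. Write $w_{<M}=\sum_{M'<M}w_{M'}$. We split $G(\Pi_Mw)-G(w_{<M})$ as
\[
\big(G(w_{<M}+w_M)-G(w_{<M}+Y_M)\big)+\big(G(w_{<M}+Y_M)-G(w_{<M})\big).
\]
The first difference has frequencies $|n|\le3M$. Its expected $L^2$-norm is at most $M^{-s}e_MK^{(j-1)(1/2-s)}$, where $e_M^2=\E_A\|w_M-Y_M\|_a^2$. By \eqref{coupling}, $\sum_Me_M^2\les H$. By the Cauchy--Schwarz inequality, the total contribution of these differences to $\E_A\jb{G,\varphi}$ is at most
\[
H^{\frac12}K^{(j-1)(\frac12-s)}\Big(\sum_MM^{-2s}\|\Pi_{3M}\varphi\|_{L^2}^2\Big)^{\frac12}.
\]
The last factor is $O(\|\varphi\|_{1/a})$. If we sum only over $M>N$, it is $O(\|(N^2+D^2)^{-s/2}\varphi\|_{L^2})$.

By independence, the second difference has expectation $0$, $c_M$ and $2c_M\E_Aw_{<M}$ in the three cases, where $c_M=\E|Y_M(x)|^2\les M^{1-2s}$. Summing over $M$, and using Lemma \ref{LEM:lin} and $H\le K^{2s}$, we obtain all claims but the last.

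For \eqref{fluct}, replacing $w$ by $Y$ causes an error of expected size $H^{1/2}K^{-s}K^{1/2-s}$. For $Y$, each Fourier coefficient of the product with $k\ne0$ has second moment at most $\sum_n(a(n)a(n-k))^{-1}\les K^{1-4s}$.
\end{proof}

Let $\dot w_{\rm nl}=\N(V+w)-\N(V)$. Expanding the cubic expressions and using \eqref{prod}, \eqref{Vbounds} and the last two lemmas, we find
\begin{equation}\label{rates}
\begin{aligned}
\|\N(V)\|_{(s)}&\les\|V\|_{L^\infty}^2\les K,& \cov{\dot w_{\rm nl}}_s&\prec K^{1-s},\\
\|\dot w_{\rm nl}\|_{L^2}&\prec K^{1-s},& \cov{\dot w_{\rm nl}}_0&\prec K^{-s}\big(\|V\|_{L^\infty}^2+K^{\frac12}\big).
\end{aligned}
\end{equation}

\subsection{Reduction to a quartic term}
Let
\[
\mathbf r=\N(V+w)-\N(V)-\N'(V)w=\mp i\Pi_d\big(2V|w|^2+\overline Vw^2+|w|^2w\big),
\]
and let $Q=2(bV,\mathbf r)$. We differentiate the identity $\mathcal E_b'(V)(i\omega V+\N(V))=S_b(V)$ in the direction $w$. Together with \eqref{modified}, this gives
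\begin{equation}\label{Udot}
\begin{split}
\dot U={}&\big(S_a(V+w)-S_a(V)-S_a'(V)w\big)-R_b'(V)\mathbf r\\
&+S_\psi(V)+S_\psi'(V)w+\beta\dot J-Q+F'(\Gamma)\dot\Gamma .
\end{split}
\end{equation}

The first line is a sum of terms $R_\rho(f_1,f_2,f_3,\Pi_d(f_4\overline{f_5}f_6))$, in some order, with $\rho\in\{a,b\}$. Each $f_j$ is $V$ or $w$, and $w$ occurs at least twice. In each of the two triples we put one factor in $\|\cdot\|_{\sigma,2}$, choosing $V$ if possible. We put the other four factors in $\|\cdot\|_{\sigma,\infty}$, and at most two of these equal $V$. By \eqref{Ra} and \eqref{prod}, the first line is
\begin{equation}\label{line1}
\prec K^{2s-2\al}\cdot K\cdot K^{1-2s}=K^{2-2\al}\lll H.
\end{equation}
Next, $\|h\|_\psi+\|h\|_{L^\infty}\les\|h\|_a$. So \eqref{Spsi} and Lemma \ref{LEM:lin} give
\begin{equation}\label{line2}
S_\psi(V)+S_\psi'(V)w\prec HN^{-2\al}\big(1+\|V\|_{L^\infty}^4\big).
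\end{equation}
The term $Q$ is handled by the following lemma.

\begin{lemma}\label{LEM:NF}
There are a decomposition $Q=Q^\flat+Q^\sharp$ and a real polynomial $\Gamma(V,w)$, independent of $B$ and $t$, such that $\dot\Gamma=Q^\sharp+\Gamma^{\rm nl}$ and
\[
|\E Q^\flat|\lll H,\qquad Q^\sharp\prec K^C,\qquad \Gamma\prec\theta,\qquad \Gamma^{\rm nl}\prec K^{-c}H+\theta\|V\|_{L^\infty}^2.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PROP:energy}]
We have
\[
-Q+F'(\Gamma)\dot\Gamma=-Q^\flat-(1-F'(\Gamma))Q^\sharp+F'(\Gamma)\Gamma^{\rm nl}.
\]
Since $\Gamma\prec\theta\lll1$, the event $\{F'(\Gamma)\neq1\}$ has probability smaller than any power of $K$. So the middle term is negligible. Combining \eqref{Udot}, \eqref{line1} and \eqref{line2}, we get for every $\eps>0$
\[
\E\dot U\le CK^{-c}H+C_\eps K^\eps\big(HN^{-2\al}\|V\|_{L^\infty}^4+\theta\|V\|_{L^\infty}^2\big)+\beta\dot J.
\]
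If $s\ge\al$, we conclude from $\|V\|_{L^\infty}^2\les L\lll N^\al$ and $\theta L\les K^{2-2\al}$.

If $s<\al$, then $N^\al\les H$, and so
\[
\theta\|V\|_{L^\infty}^2\les\theta H+HN^{-2\al}\|V\|_{L^\infty}^4.
\]
Since $HN^{-2\al}\lll\beta$, the terms containing $\|V\|_{L^\infty}^4$ are absorbed by \eqref{Jdot}. What remains of $\beta\dot J$ is $C\beta\Lambda^2=CH\Lambda N^{-\al}\lll H$.
\end{proof}

\subsection{Proof of Lemma \ref{LEM:NF}}
After symmetrizing the first term of $\mathbf r$, we have $Q=\pm2\operatorname{Im}(Q_1+Q_2+Q_3)$, where
\[
Q_1=[b(n_4)-b(n_1);V,w,w,V],\qquad Q_2=[1;w,V,w,bV],\qquad Q_3=[1;w,w,w,bV].
\]
From each $Q_j$ we extract a form $Q_j^\sharp$ whose symbol is supported in $kl\ne0$, and we put $Q_j^\flat=Q_j-Q_j^\sharp$. Let $\Gamma_j$ be obtained by dividing the symbol of $Q_j^\sharp$ by $ikl\,\Omega_\omega$. Set $\Gamma=\pm2\operatorname{Im}\sum_j\Gamma_j$, and similarly for $Q^\sharp$ and $Q^\flat$.

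Then $\dot\Gamma=Q^\sharp+\Gamma^{\rm nl}$. Here $\Gamma^{\rm nl}$ is the sum of the terms in which one $V$ is replaced by $\N(V)$, or one $w$ by $\dot w_{\rm nl}$. Lemma \ref{LEM:prod} gives $Q\prec K^C$, and it will be clear that $Q^\flat\prec K^C$. Hence $Q^\sharp\prec K^C$.

Let $\{f,g\}_k$ be the $k$-th Fourier coefficient of $f\overline g$. Then
\begin{equation}\label{pairing}
[1;f_1,f_2,f_3,f_4]=\sum_k\{f_1,f_2\}_k\overline{\{f_4,f_3\}_k}=\sum_l\{f_1,f_4\}_l\overline{\{f_2,f_3\}_l}.
\end{equation}
For random $f$ and deterministic $g$, Peetre's inequality gives
\begin{equation}\label{pair}
\begin{gathered}
\{f,g\}_k\prec\cov f_0\|g\|_{L^2},\\
\{f,g\}_k\prec\jb{k/K}^{-s}\cov f_s\|g\|_{(s)},\qquad \{f,g\}_k\prec\jb{k/K}^{s}\cov f_s\|g\|_{(-s)}.
\end{gathered}
\end{equation}
Put $\chi_W=\chi(k/W)\chi(l/W)$. On $kl\neq0$ we have
\begin{equation}\label{split}
\frac{1-\chi_W}{kl}=\frac1k\cdot\frac{1-\chi(l/W)}l+\frac1l\cdot\frac{\chi(l/W)(1-\chi(k/W))}k .
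\end{equation}
The second factor of each term has $B$-norm $O(W^{-1})$. We use the first pairing in \eqref{pairing} for the first term and the second pairing for the second. The two are treated in the same way, and we only write the first. The sum of $|k|^{-1}$ over $|k|\les M$ costs a factor $\log M$.

\medskip\noindent$\bullet$ \textbf{The term $Q_1$.}
Let $Q_1^\flat$ be the part with $k=0$. By \eqref{pair}, $Q_1^\flat\prec1$. The symbol of $\Gamma_1$ is a constant multiple of
\[
\frac{\ind_{kl\ne0}}{k\,\Omega_\omega}\int_0^1b'(n_4+tl)\,dt .
\]
Consider it on deterministic $g,g'$ and random $f,f'$, in place of $V,V$ and $w,w$. We claim that
\begin{equation}\label{transversal}
\Gamma_1(g,g';f,f')\prec K^{1-2\al}X,\qquad X:=K^{2s}\|g\|_{(s)}\|g'\|_{(s)}\cov f_s\cov{f'}_s.
\end{equation}
We localize by $\Theta_M$ and, smoothly, to $\max(|n_1|,|n_4|)\sim M'\les M$. Apart from the factor $1/k$, the symbol then has $B$-norm $O(M^{2-2\al}(M')^{2s-1})$.

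If $M'\sim M$, we apply the last bound in \eqref{pair} to the pair containing the deterministic factor of frequency $\sim M$, and the second bound to the other pair. This gives $M^{1-2\al}(\log M)X$.

If $M'\ll M$, both random factors have frequency $\sim M$. The first bound in \eqref{pair} gives
\[
K^{1-2\al}\,\bM^{2-2\al-2s}(M'/K)^{s-1}(\log M)X.
\]
Both bounds are summable, since $\al>\frac12$ and $\al+s>1$. This proves \eqref{transversal}. By \eqref{rates}, we conclude that $\Gamma_1\prec K^{1-2\al}\les\theta$ and $\Gamma_1^{\rm nl}\prec K^{2-2\al}\lll H$.

\medskip\noindent$\bullet$ \textbf{The term $Q_2$.}
Let $Q_2^\sharp$ have symbol $\ind_{kl\ne0}\sum_M\Theta_M(1-\chi_{\eta M})$. Note that $\eta\le\frac1{32}$. On the support of $\Theta_M\chi_{M/16}$, all four frequencies are $\sim M$.

The part of $Q_2^\flat$ with $kl=0$ is $\prec1$. This follows from \eqref{pair} and, for the diagonal $k=l=0$, from $\hat w(n)\prec a(n)^{-1/2}$. In the remaining part, the $M$-th piece involves $O(\eta M)$ values of $k$. Each contributes $M^{2s}M^{-2s}\bM^{-2s}$, by the first bound in \eqref{pair}. So
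\[
Q_2^\flat\prec1+\sum_M\eta K\bM^{1-2s}\lll H.
\]

For $\Gamma_2$, we write $1-\chi_{\eta M}=(1-\chi_{M/16})+\chi_{M/16}(1-\chi_{\eta M})$. For the first term, we use \eqref{split} with $W=M/16$ and the last two bounds in \eqref{pair}. This gives \eqref{transversal} again, and the same conclusions as for $\Gamma_1$.

For the second term, we use \eqref{split} with $W=\eta M$ and the first bound in \eqref{pair}. This gives
\[
\theta\sum_M\bM^{1-2\al}(\log M)\,M^{2s}\|g_{\sim M}\|_{L^2}\|g'_{\sim M}\|_{L^2}\cov{f_{\sim M}}_0\cov{f'_{\sim M}}_0,
\]
where the subscript denotes projection to $|n|\sim M$. We have $\|V_{\sim M}\|_{L^2}\les\bM^{-s}$ and $\cov{w_{\sim M}}_0\prec M^{-s}$. So this term contributes $\prec\theta$ to $\Gamma_2$.

By \eqref{rates}, replacing one factor by $\N(V)$ or $\dot w_{\rm nl}$ costs at most $\bM^s(\|V\|_{L^\infty}^2+K^{1/2})$. The factor $\bM^s$ is absorbed by the decay of $V$. Thus the contribution to $\Gamma_2^{\rm nl}$ is $\prec\theta(\|V\|_{L^\infty}^2+K^{1/2})$, which is acceptable by \eqref{margin}.

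\medskip\noindent$\bullet$ \textbf{The term $Q_3$ when $s\ge\al$.}
We take $Q_3^\sharp=0$. By \eqref{cubic}, $Q_3\prec H^{1/2}K^{1-s}$. This is $\lll H$, since $K\lll H$.

\medskip\noindent$\bullet$ \textbf{The term $Q_3$ when $s<\al$.}
Recall that $H\sim\eta K^{2s}$. Since $4s>2\al$, we have $b(\xi)^2(N^2+\xi^2)^{-s}\les\psi(\xi)$. So \eqref{cubichigh} gives
\[
Q_3-[1;z,z,z,bV]\prec HK^{1-2s}+K^{1-s}\lll H,
\]
and we include this difference in $Q_3^\flat$. In $[1;z,z,z,bV]$ only $M\les N$ occur, so that sums over $M$ cost only $\log K$. Let $\kappa=\eta K\les H$, and define $Q_3^\sharp=[m;z,z,z,bV]$ with
\[
m=\sum_M\Theta_M(1-\chi_{\eta M})(1-\chi(k/\kappa))(1-\chi(l/\kappa)).
\]
By \eqref{pair}, we have
\begin{equation}\label{bVz}
\{z,bV\}_k\prec K^s\jb{k/K}^s.
\end{equation}

\smallskip\noindent\emph{Estimate of $Q_3^\flat$.}
The symbol $1-m$ is a sum over $M$ of pieces of two kinds.

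Pieces of the first kind are $\chi(k/\kappa)$ or $\chi(l/\kappa)$ times a symbol bounded in $B$. We use the corresponding pairing in \eqref{pairing}. The zero mode contributes $K^{1-2s}K^s$. By the Cauchy--Schwarz inequality, \eqref{fluct} and \eqref{bVz}, the other modes contribute
\[
\kappa^{\frac12}K^s\cdot H^{\frac12}K^{\frac12-2s}\les\eta K.
\]

Pieces of the second kind are $\Theta_M\chi_{\eta M}$, and for these we bound only the expectation. Use \eqref{coupling} with $A$ the whole space. The expectation vanishes when $w$ is replaced by $Y$. So we may assume that one of the three random factors is $w-Y$ and that each of the other two is $w$ or $Y$. All frequencies are $\sim M$.

Both $k$ and $l$ are $O(\eta M)$. We can therefore choose the pairing in which $w-Y$ is not paired with $bV$. For this pairing, the coefficients of the pair containing $bV$ are $\prec M^{2s}M^{-s}\bM^{-s}=K^s$. We bound the other pair by $L^2\times L^\infty$. Up to $K^\eps$, the expectation is then at most
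\[
(\eta M)^{\frac12}K^s\cdot H^{\frac12}M^{-s}\cdot M^{\frac12-s}\les\eta K.
\]
Hence $|\E Q_3^\flat|\lll H$, by \eqref{margin}.

\smallskip\noindent\emph{Estimate of $\Gamma_3$.}
We use \eqref{split} with $W=\eta M$ and decompose dyadically into $|k|\sim\kappa'\ges\kappa$. By \eqref{bVz}, each piece is
\[
\prec\theta\,(\kappa')^{-\frac12}K^s\jb{\kappa'/K}^s\,\mathcal D(\kappa'),
\]
where $\mathcal D(\kappa')$ bounds the $L^2$-norm of the part of $z\overline{z'}$ at frequencies of size $\kappa'$.

For $\kappa'\les K$, \eqref{fluct} allows $\mathcal D=(\kappa'+H)^{1/2}K^{1/2-2s}$, and $H/\kappa\les K^{2s-1}$. For $\kappa'\gg K$, one factor has frequency $\ges\kappa'$, and Lemma \ref{LEM:lin} allows $\mathcal D=(\kappa'K)^{1/2-s}$. In both cases the piece is $\prec\theta$.

\smallskip\noindent\emph{Estimate of $\Gamma_3^{\rm nl}$.}
The $M$-th piece of the symbol of $\Gamma_3$ has $B$-norm at most
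\[
\frac{CM^{2-2\al}}{\eta M\kappa}=CK^{-2\al}\eta^{-2}\bM^{1-2\al}.
\]
For $K\ll M\les N$, the part of $V$ at frequencies $\ges M$ has $L^2$-norm $O(\bM^{-\al})$. Since $2s>\al$, summing over dyadic blocks gives, for all $M\les N$,
\[
\|\chi(D/2M)bV\|_{L^2}\les K^{2s}\bM^{2s-\al},\qquad \|\chi(D/2M)b\N(V)\|_{L^1}\prec K^{2s+\frac12}\bM^{2s-\al}.
\]
In the second bound we placed the three factors of $\N(V)$ in $L^2$, $L^2$ and $L^\infty$, with the highest frequency in $L^2$.

Recall that $\|z\|_{L^\infty}\prec K^{1/2-s}$ and $\|\dot w_{\rm nl}\|_{L^2}\prec K^{1-s}$. For both types of terms in $\Gamma_3^{\rm nl}$, H\"older's inequality gives
\[
\Gamma_3^{\rm nl}\prec K^{2-s-2\al}\eta^{-2}(N/K)^{(1+2s-3\al)_+}\sim HK^{e(s)},
\]
where
\[
e(s)=2-3s-2\al+\zeta\big(6\al-6s+(1+2s-3\al)_+\big).
\]
The function $e$ is decreasing, and $e(\frac12)=\frac12-2\al+\zeta\max(3\al-1,6\al-3)$. Now $\zeta(3\al-1)=1-\al<\frac12$. Also $\zeta(6\al-3)<\frac12$, since this is equivalent to $12\al^2-15\al+5>0$. Therefore $e(s)<1-2\al<0$.

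This completes the proof of Lemma \ref{LEM:NF}, and with it the proofs of Theorems \ref{THM:1} and \ref{THM:2}.\qed

\end{document}
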